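\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dBL}{\mathsf{d}_{\mathrm{BL}}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Bagged Martingale Posteriors: Sharp Coverage and Exact Calibration for Arbitrary Predictive Engines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagging a martingale posterior is known to give conservative credible sets when the functional is differentiable, the predictive paths are asymptotically Gaussian, and the posterior center obeys both a central limit theorem and its bootstrap counterpart. For i.i.d.\ data, we remove these conditions and the conservativeness. We assume that the bagged posterior has some limiting shape, subject to a sharp tail condition that every Gaussian shape satisfies. We prove that the shape then has a Gaussian convolution factor, namely the sampling law of the center rescaled by a constant that depends only on the fraction of observations in a bag. This gives sharp coverage bounds. With the ordinary bootstrap, the worst-case coverage of a $95\%$ interval is $86.5\%$, and bootstrap bags are calibrated for all such engines precisely when their asymptotic size is at most $n\log2$. We then show that bagging within complementary halves of the sample delivers asymptotically exact calibration whenever the center is non-degenerate, with the same number of predictive paths and no loss of efficiency.
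\end{abstract}

\section{Introduction}

A posterior distribution is easiest to trust when its credible sets are also confidence sets. Martingale posteriors (MGPs; \citealp{FHW}) are built without a likelihood or a prior: a predictive engine simulates the unobserved part of the population, and the functional of interest is evaluated on the completed data. Their spread is thus set by the engine, and need not match the sampling variability of their center \citep{FW}.

\citet{WFF}, hereafter WFF, respond by starting the predictive paths from bootstrap resamples. Their Theorem 3 shows that this bagged MGP (bMGP) is asymptotically Gaussian with variance $(\Sigma_0+\Sigma_\star)/n$, where $\Sigma_0$ is the sampling variance of the center and $\Sigma_\star$ the variance of the paths. By their Corollary 1, the credible interval for a contrast $c^\top\vartheta_\star$ has limiting coverage
\begin{equation}\label{eq:wff}
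2\Phi\Bigl(z_{1-\alpha/2}\sqrt{1+c^\top\Sigma_\star c/c^\top\Sigma_0c}\Bigr)-1\ \ge\ 1-\alpha .
\end{equation}
WFF note two limitations. The intervals are too wide, by a factor of $\sqrt2$ in the canonical well-specified case. The conditions are also hard to verify: they include differentiability of the functional, a root-$n$ rate, a long simulation horizon, a functional central limit theorem for the paths, and both a bootstrap and a sampling central limit theorem for the center.

We address both limitations. Our starting point is the assumption that the bMGP, suitably centered and scaled, converges to some non-random law. Theorem \ref{thm:conv} shows that a version of the decomposition $\Sigma_0+\Sigma_\star$ is then forced, and Corollary \ref{cor:cov} finds the worst coverage that each bagging scheme can have. For the ordinary bootstrap this is below the nominal level. Theorem \ref{thm:exact} gives a variant of the bMGP that is exactly calibrated. Under the assumptions of WFF and for i.i.d.\ data, it replaces \eqref{eq:wff} by $1-\alpha$.

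Decompositions like that of WFF hold for bagged Bayesian and variational posteriors in regular models \citep{HM,Fan}. Theorem \ref{thm:conv} is modeled on the convolution theorem of \citet{Hajek}, which \citet{Beran} connected to the bootstrap in parametric models. Links between bootstrap consistency and asymptotic normality are known for linear statistics \citep{Mammen} and for directionally differentiable functionals \citep{FS}. We assume neither bootstrap consistency nor any structure of the statistic. Our calibration step adapts the use of disjoint subsamples to estimate the variance of a U-statistic \citep{WL}. \citet{XZS} prove that such estimators are consistent for subsamples of size $o(\sqrt n)$ under conditions on the kernel, whereas our subsamples have size proportional to $n$.

Section \ref{sec:method} sets out the framework, Section \ref{sec:main} contains the main results, and Section \ref{sec:ex} applies them to regular engines and to high-dimensional regression. Section \ref{sec:disc} discusses limitations. All proofs are in Appendix \ref{app}.

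\section{Methodology and Preliminary Results}\label{sec:method}

\subsection{Predictive Resampling and Bagging}

Started from a list $x$ of observations and run to a horizon $N\le\infty$, predictive resampling returns a draw $\vartheta\in\R^d$ from a law $\Pi_N(\cdot\mid x)$. We use only that $\Pi_N$ is a Markov kernel, so the results also cover bagged Bayesian and variational posteriors. Conversely, every kernel is an MGP: draw $\theta$ from the kernel once, simulate i.i.d.\ $\N(\theta,I_d)$ observations, and report their limiting mean. We call this an exchangeable engine.

A bag is a list $x^*=(x_{I_1},\dots,x_{I_m})$ with random indices. The bMGP is
$$\Pi^\dagger(\cdot\mid x_{1:n}):=\E^*\,\Pi_N(\cdot\mid x^*),$$
where $\E^*$ averages over the indices, and $\vartheta^\dagger$ denotes a draw from it.

\begin{assumption}\label{a:bag}
The observations $X_1,\dots,X_n$ are i.i.d.\ from a law $\mathsf P_0$ on a standard Borel space. The index list is independent of them, and its law is invariant under relabeling of $\{1,\dots,n\}$. The number $D_n$ of distinct indices satisfies $D_n/n\to\gamma\in(0,1)$ in probability.
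\end{assumption}

The sample space, $\mathsf P_0$, the engine and the horizon may all change with $n$. Put
$$\sigma^2:=(1-\gamma)/\gamma .$$
Drawing $m\sim cn$ indices with replacement gives $\gamma=1-e^{-c}$. For the ordinary bootstrap used by WFF, $\sigma^2=1/(e-1)$.

\subsection{The Limiting Shape}

Write $\dBL$ for the bounded-Lipschitz metric.

\begin{assumption}\label{a:shape}
There are statistics $\hat\vartheta_n$, constants $a_n>0$ and a non-random law $Q$ such that $\dBL[\Law\{a_n(\vartheta^\dagger-\hat\vartheta_n)\mid X_{1:n}\},Q]\to0$ in probability.
\end{assumption}

We call $\hat\vartheta_n$ the center and $Q$ the shape. Nothing is assumed about the sampling law of the center, not even tightness. The pseudo-true value $\vartheta_n^\star$ is the vector of coordinatewise medians of this sampling law.

\begin{assumption}\label{a:tail}
Either $\gamma<1/2$, or there is no $v\neq0$ with $Q(\cdot-v)\ge(1-\gamma)Q$ as measures.
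\end{assumption}

Assumption \ref{a:tail} holds whenever $Q$ has all exponential moments, since the inequality would give $e^{\lambda^\top v}\ge1-\gamma$ for every $\lambda$. Hence, for i.i.d.\ data, the conditions of Theorem 3 of WFF imply all three assumptions, with $a_n=\sqrt n$ and $Q=\N(0,\Sigma_0+\Sigma_\star)$.

\section{Calibration of Bagged MGPs}\label{sec:main}

\subsection{A Simple Gaussian Example}

Let the data be continuous with variance one. Consider the mean recursion in Section 3.2 of WFF, whose paths have asymptotic variance $\varkappa/n$, but start it from the average of the \emph{distinct} values supplied to it. The MGP is unchanged, because the data have no ties. Within a bag, however, the recursion starts from the mean of about $\gamma n$ points sampled without replacement. The bMGP is therefore centered at the sample mean with shape $\N(0,\sigma^2+\varkappa)$, and its coverage tends to $2\Phi(z_{1-\alpha/2}\sqrt{\sigma^2+\varkappa})-1$. With the ordinary bootstrap it undercovers whenever $\varkappa<1-1/(e-1)\approx0.42$. Insensitivity to ties is shared, for example, by minimum-norm interpolation. We show next that no engine satisfying our assumptions does worse than this one at $\varkappa=0$.

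\subsection{Theoretical Validity}

\begin{theorem}\label{thm:conv}
Let Assumptions \ref{a:bag}--\ref{a:tail} hold. Then $a_n(\hat\vartheta_n-\vartheta_n^\star)$ is tight, and each of its limit laws has the form $\N(0,S)$. For each such $S$ there is a probability law $Q'$ with
$$Q=\N(0,\sigma^2S)*Q'.$$
\end{theorem}

Neither the conclusion nor Assumption \ref{a:tail} can be improved.

\begin{proposition}\label{prop:sharp}
Fix any bagging scheme that satisfies Assumption \ref{a:bag}.
\begin{enumerate}
\item[(i)] For every covariance matrix $S$ and law $Q'$, some $\mathsf P_0$ and exchangeable engine give the shape $\N(0,\sigma^2S)*Q'$ and a center with limit law $\N(0,S)$.
\item[(ii)] If $(Q,\gamma)$ violates Assumption \ref{a:tail}, some $\mathsf P_0$ and exchangeable engine give the shape $Q$ and a center whose limit law has exactly two support points.
\end{enumerate}
\end{proposition}

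Given a norm, the $(1-\alpha)$ credible ball is the smallest closed ball around $\hat\vartheta_n$ with $\Pi^\dagger$-probability at least $1-\alpha$. Asymptotic coverage means the limit inferior of the probability that a set contains $\vartheta_n^\star$.

\begin{corollary}\label{cor:cov}
Let Assumptions \ref{a:bag}--\ref{a:tail} hold.
\begin{enumerate}
\item[(i)] Let $d=1$, let $\hat\vartheta_n$ be the posterior median, and let $Q$ be continuous with an interval as its support. The equal-tailed $(1-\alpha)$ credible interval has asymptotic coverage at least $2\Phi(\sigma z_{1-\alpha/2})-1$.
\item[(ii)] Let $Q(\{0\})<1-\alpha$. In any norm, the $(1-\alpha)$ credible ball has asymptotic coverage at least $1-\alpha$ if $\gamma\le1/2$, and at least $\Pr(\chi^2_d\le\sigma^2\chi^2_{d,1-\alpha})$ if $\gamma\ge1/2$.
\end{enumerate}
The bound in (i) is attained for every $\gamma$, and the last bound in (ii) is attained in the Euclidean norm.
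\end{corollary}

The bMGP is thus calibrated for all these engines if and only if $\gamma\le1/2$. For sampling with replacement, this means $\lim m/n\le\log2$. With the ordinary bootstrap, the worst-case coverage at nominal level $95\%$ is $86.5\%$ for an interval and $61.5\%$ for a ball in ten dimensions, and it tends to zero as $d\to\infty$. Smaller bags remain valid even for function-valued parameters, and so give simultaneous bands.

\begin{corollary}\label{cor:banach}
Let $\vartheta$ take values in a separable Banach space. Let Assumptions \ref{a:bag} and \ref{a:shape} hold with $\gamma\le1/2$ and $Q(\{0\})<1-\alpha$, and let every finite-dimensional marginal of $Q$ satisfy Assumption \ref{a:tail}. Then there is a non-random sequence $\vartheta_n^\star$ such that $a_n(\hat\vartheta_n-\vartheta_n^\star)$ is tight with centered Gaussian limit laws, and the $(1-\alpha)$ credible ball has asymptotic coverage at least $1-\alpha$.
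\end{corollary}

\subsection{Exact Calibration}

The factor $Q'$ makes the bMGP conservative. To remove it, we compare draws computed from disjoint data. Suppose that $2n$ observations are available. The \emph{split bMGP} is computed as follows.
\begin{enumerate}
\item For $b=1,\dots,B$, split the sample uniformly at random into two halves, draw one bag from each half, and run $M_B$ paths from each bag. Denote the draws by $\vartheta_{+}^{bj}$ and $\vartheta_-^{bj}$, $j\le M_B$.
\item For a direction $c\in\R^d$, compute
$$\chi_1(t)=\frac1{2BM_B}\sum_{b,j,\pm}e^{itc^\top\vartheta_\pm^{bj}},\qquad
\chi_2(t)=\frac1{BM_B}\sum_{b,j}\cos\{tc^\top(\vartheta_+^{bj}-\vartheta_-^{bj})\}.$$
Set $\hat t=\inf\{t>0:\chi_2(t)\le1/2\}$ and $\hat s^2(c)=\hat t^{-2}\log\{2|\chi_1(\hat t)|^2\}$.
\item With $e_1,\dots,e_d$ the coordinate vectors, set $\hat S_{jl}=\{\hat s^2(e_j+e_l)-\hat s^2(e_j)-\hat s^2(e_l)\}/2$. Let $\hat m$ be the coordinatewise median of all draws, and return $\N(\hat m,\hat S)$.
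\end{enumerate}
The output is arbitrary if $\hat S$ is undefined or not positive definite, an event whose probability will tend to zero. Taking $2BM_B=M$ matches the budget of an MGP with $M$ paths. The rate $a_n$ need not be known, and the use of characteristic functions avoids moment conditions.

Let $\Pi^{\mathrm s}$ be the conditional law of $\vartheta_+^{11}$ given the $2n$ observations. Let $\vartheta_n^\circ$ be the coordinatewise sampling median of the coordinatewise median of $\Pi^{\mathrm s}$.

\begin{theorem}\label{thm:exact}
Let the bMGP for $n$ observations satisfy Assumptions \ref{a:bag}--\ref{a:tail}, and suppose that no limit law in Theorem \ref{thm:conv} is singular. If $B\to\infty$, at any rate and for any $M_B\ge1$, then
$$\hat S^{-1/2}(\hat m-\vartheta_n^\circ)\Rightarrow\N(0,I_d).$$
Hence the credible intervals and ellipsoids of the split bMGP have limiting coverage exactly $1-\alpha$. If $Q$ is symmetric about zero, $\vartheta_n^\circ$ may be replaced by $\vartheta_n^\star$. If $a_n(\hat\vartheta_n-\vartheta_n^\star)\Rightarrow\N(0,S)$, then $a_n^2\hat S\le S/2+o_p(1)$ in the Loewner order.
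\end{theorem}

The assumptions concern only the original bMGP, which may use the ordinary bootstrap. The last statement shows that $\hat m$ is at least as precise as the average of two independent half-sample centers.

\section{Examples}\label{sec:ex}

\subsection{Regular Engines}

Suppose that the data are i.i.d.\ and that the conditions of Corollary 1 of WFF hold, with $\Sigma_0$ nonsingular. For a single contrast, $c^\top\Sigma_0c>0$ suffices. Then $Q$ is a centered Gaussian, $S=\Sigma_0$ and $\vartheta_n^\star=\vartheta_\star+o(n^{-1/2})$. By Theorem \ref{thm:exact}, the split bMGP covers $\vartheta_\star$ with limiting probability exactly $1-\alpha$. Its variance is asymptotically at most $\Sigma_0/(2n)$, against $(\Sigma_0+\Sigma_\star)/(2n)$ for the bMGP on the same $2n$ observations.

The central limit theorem for the center, Assumption 8 of WFF, can also be weakened to $\sqrt n(\E\hat\vartheta_n-\vartheta_\star)\to0$. Indeed, their Theorem 3 already supposes that $n\Var(\hat\vartheta_n)\to\Sigma_0$. Theorem \ref{thm:conv}, uniform integrability and Fatou's lemma then show that every limit law of $\sqrt n(\hat\vartheta_n-\vartheta_\star)$ is $\N(0,S)$ with $S\le\Sigma_0$. The coverage of the bMGP is therefore at least \eqref{eq:wff}.

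\subsection{High-Dimensional Regression}

Let $Y_i=W_i\beta_1+V_i^\top\beta_2+\omega(V_i)\varepsilon_i$, where $W_i$, $V_i$ and $\varepsilon_i$ are independent. Here $W_i\sim\N(0,1)$, $V_i\in\R^{p-1}$ has a density, and $\varepsilon_i$ has mean zero, variance one and a bounded fourth moment. The unknown scale satisfies $0<\underline\omega\le\omega\le\overline\omega<\infty$. The engine is the posterior predictive of the Gaussian linear model with unit variance and a flat prior, so it is misspecified. Bags are subsamples of size $\lfloor\gamma n\rfloor$ drawn without replacement.

\begin{proposition}\label{prop:reg}
If $p/n\to\kappa<\gamma$ and $B\to\infty$, the split bMGP interval based on $2n$ observations covers $\beta_1$ with limiting probability $1-\alpha$.
\end{proposition}

When $\kappa>0$, this regime lies outside the theory of WFF, and the pairs bootstrap is known to be unreliable in it \citep{EKP}.

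\section{Discussion}\label{sec:disc}

Once a bagged posterior has a limiting shape, its worst-case coverage depends only on the fraction of the data that each bag contains. Splitting the sample before bagging then turns this one-sided guarantee into exact calibration.

The results have limits. They concern i.i.d.\ data and pseudo-true values, so they do not correct the bias of an engine. The proofs use compactness and give no rate of convergence. Assumption \ref{a:shape} excludes problems in which the shape stays random, as it can for non-differentiable functionals. Finally, some condition on the engine is unavoidable. At the end of Appendix \ref{app:thm1} we give an engine, violating only Assumption \ref{a:tail}, whose equal-tailed intervals have coverage at most $1-e^{-1}$ at every nominal level.

\appendix
\section{Proofs}\label{app}

We show that no single observation influences the bMGP, replace the data by Gaussian variables, and use analyticity to show that the center is locally linear. Throughout, $C$ denotes constants that do not depend on $n$. We write $\theta=a_n\vartheta^\dagger$ and $\mu_n=a_n\hat\vartheta_n$, and $q$ is the characteristic function of $Q$.

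\subsection{Reduction to U-Statistics}

Choose $k=k_n$ with $k/n\to\gamma$ and $\Pr(D_n>k)\to0$. On $\{D_n\le k\}$, enlarge the set of indices in the bag to a $k$-set, uniformly at random. By invariance this set is uniform, and the law of $\theta$ given that it equals $A$ is $K(x_A)$ for one symmetric kernel $K$. For any sample $x$ of size at least $k$, let $U(x)$ be the average of $K(x_A)$ over its $k$-subsets. The conditional law of $\theta$ differs from $U(x_{1:n})$ by at most $\Pr(D_n>k)$ in total variation. Let $f_t$ and $U_t$ be the characteristic functions of $K$ and $U$ at $t$. Assumption \ref{a:shape} gives
\begin{equation}\label{eq:shape}
U_t(X_{1:n})-e^{it^\top\mu_n}q(t)\to0\quad\text{in probability}.
\end{equation}

\begin{lemma}\label{lem:tight}
There are constants $c_n$ such that $\mu_n-c_n$ is tight. This also holds in a separable Banach space.
\end{lemma}

\begin{proof}
Draw $\theta$ and $\theta'$ independently from $U(X_{1:n})$. By Assumption \ref{a:shape}, $\theta-\theta'$ is tight. The pair can be generated by drawing from $K$ at an i.i.d.\ $k$-sample, replacing a hypergeometric number $h$ of its points by fresh ones, and drawing again. Here $h/k\to1-\gamma$ in probability, and by symmetry it does not matter which points are replaced.

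Repeat this step $L>1/(1-\gamma)$ times, always replacing the oldest points, to get $\theta_0,\dots,\theta_L$. Then $\theta_L-\theta_0$ is a sum of $L$ tight terms. With probability tending to one no original point survives, so the difference of two independent copies of $\theta$ is tight. If a sequence of convolutions is tight, each factor is tight after suitable shifts \citep[Theorem III.2.2]{Par}. Thus $\theta-c_n$ is tight for some $c_n$, and so is $\theta-\mu_n$.
\end{proof}

In $\R^d$ we may take $c_n=a_n\vartheta_n^\star$. We subtract it from $\theta$ and $\mu_n$, and pass to a subsequence along which $\mu_n\Rightarrow\xi$. It suffices to prove each theorem along a further subsequence.

For a symmetric square-integrable function $F$ of $m$ observations, write its Hoeffding decomposition as $F=\sum_jF^{=j}$, with $F^{=j}=\sum_{|A|=j}F_j(X_A)$. We call $F^{=j}$ level $j$. Let $L_iF$ be $F$ minus its integral over $X_i$, so that $m\E|L_1F|^2=\sum_jj\|F^{=j}\|_2^2$. With $(n)_j$ the falling factorial, put $\lambda_j=(k)_j/(n)_j$. On $n$ observations, $U_t$ has kernels $\lambda_j(f_t)_j$, and hence
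\begin{equation}\label{eq:damp}
\|U_t^{=j}\|_2^2=\lambda_j\|f_t^{=j}\|_2^2\le(k/n)^j,\qquad\sup_j|\lambda_j-\gamma^j|\to0 .
\end{equation}

\subsection{Influence of a Single Observation}

\begin{lemma}\label{lem:stab}
For every $t$, $n\E|L_1U_t(X_{1:n})|^3\to0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: independent inclusion.} Put $\gamma_n=k/n+n^{-1/3}$. Retain each point of a sample $x$ independently with probability $\gamma_n$. Let $\bar U(x)$ be the expectation of $U$ at the retained sample, with $U:=\delta_0$ on samples smaller than $k$. On samples of size at least $n-1$, $\bar U-U\to0$ uniformly in total variation.

Let $\beta_i$ be the retention indicators and $g$ the value of $U_t$ at the retained sample. For an index set $E$ put $\Delta_E(x)=\E[g\prod_{i\in E}(\beta_i-\gamma_n)/(1-\gamma_n)]$. Writing $x_{-A}$ for $x$ without the points in $A$, we have
\begin{equation}\label{eq:bessel}
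\bar U_t(x_{-A})=\sum_{E\subseteq A}(-1)^{|E|}\Delta_E(x),\qquad\sum_{|E|=j}|\Delta_E(x)|^2\le C^j,
\end{equation}
the second by Bessel's inequality. By exchangeability, deleting one of at least $n$ i.i.d.\ points changes $\bar U_t$ by $O(n^{-1/2})$ in $L^2$. So \eqref{eq:shape} holds for $\bar U_t(X_{1:n-1+j})$, for every $t$ and fixed $j\ge0$. Call a sample \emph{good} if $\bar U$ is within $\delta_n$ of a translate of $Q$ in $\dBL$. If $\delta_n\to0$ slowly enough, each $X_{1:n-1+j}$ is good with probability tending to one.

\textbf{Step 2: counting.} Fix $t$ and $\epsilon>0$. For $x$ of size $n-1$, let
$$\mathcal R(x)=\{y:|\bar U_t(x,y)-\bar U_t(x)|>\epsilon\}.$$
Let $w$ have size $n-1+j$, and let $A$ be a $j$-set with $w_i\in\mathcal R(w_{-A})$ for all $i\in A$. By \eqref{eq:bessel}, every $i\in A$ lies in a set $E$ with $|E|\le j$ and $|\Delta_E(w)|>2^{-j}\epsilon$, and there are boundedly many such $E$. The number of such sets $A$ is therefore bounded, uniformly in $w$ and $n$. Let $X=X_{1:n-1}$ and let $Y_1,\dots,Y_j$ be further observations. Exchangeability gives, for every symmetric event $\mathcal B$,
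\begin{equation}\label{eq:count}
n^j\Pr\{Y_1,\dots,Y_j\in\mathcal R(X),\ (X,Y_{1:j})\in\mathcal B\}\le C_j\Pr\{(X,Y_{1:j})\in\mathcal B\}.
\end{equation}
In particular, $\zeta:=n\mathsf P_0\{\mathcal R(X)\}$ is bounded in $L^2$.

We claim that $\E\zeta\to0$. Otherwise, by the Paley--Zygmund inequality, $\Pr(\zeta\ge\eta)\ge\eta$ along a subsequence, for some $\eta>0$. Fix $J$. On $\{\zeta\ge\eta\}$, draw $Y_1,\dots,Y_J$ independently from $\mathsf P_0$ conditioned on $\mathcal R(X)$. By \eqref{eq:count}, for each $A\subseteq\{1,\dots,J\}$ the probability that $\zeta\ge\eta$ and $(X,Y_A)$ is not good tends to zero. So for large $n$ there are $x$ and $y_1,\dots,y_J\in\mathcal R(x)$ such that all samples $(x,y_A)$, including $x$, are good. Steps 3 and 4 show that this is impossible.

\textbf{Step 3: the second alternative of Assumption \ref{a:tail}.} Take $J=1$, and translate so that $\bar U(x)\Rightarrow Q$. The law $\bar U(x,y_1)$ is within $\delta_n$ of some $Q(\cdot-v_n)$, and it dominates $(1-\gamma_n)\bar U(x)$. Hence $v_n$ is bounded, and any limit point $v$ satisfies $Q(\cdot-v)\ge(1-\gamma)Q$. Since $|q(t)||e^{it^\top v}-1|\ge\epsilon$, we have $v\ne0$, a contradiction.

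\textbf{Step 4: the case $\gamma<1/2$.} Condition on which of the $y_i$ are retained, and let $n\to\infty$ along a subsequence. For every $J$ we obtain a function $g$ on subsets of $\{1,\dots,J\}$, with $|g|\le1$, such that
$$p(A):=\sum_{E\subseteq A}\gamma^{|E|}(1-\gamma)^{|A|-|E|}g(E)$$
satisfies $|p(A)|=|q(t)|$ for all $A$ and $|p(\{i\})-p(\emptyset)|\ge\epsilon$ for all $i$. Given $J'$, Ramsey's theorem provides, for large $J$, a set of $J'$ indices on whose subsets $g(E)$ is within $1/J'$ of a function of $|E|$. Letting $J'\to\infty$ gives a sequence $(g_l)_{l\ge0}$, $|g_l|\le1$, whose binomial averages $p_j=\sum_l\binom jl\gamma^l(1-\gamma)^{j-l}g_l$ satisfy $|p_j|=|q(t)|$ and $p_1\ne p_0$. In particular $q(t)\neq0$.

Now $p_j=\sum_l\binom jlb_l$, where $b_l$ is $\gamma^l$ times the $l$th forward difference of $g$ at zero, so that $|b_l|\le(2\gamma)^l$. Fix $\varrho\in(2\gamma,1)$. The function
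$$p(z)=\frac1{2\pi i}\oint_{|w|=\varrho}(1+w)^z\sum_lb_lw^{-l-1}\,dw$$
is entire of exponential type, equals $p_j$ at $z=j$, and is $O(e^{|z|\arcsin\varrho})$ on the imaginary axis. Carlson's theorem states that an entire function of exponential type vanishes identically if it vanishes at $0,1,2,\dots$ and is $O(e^{c|z|})$ on the imaginary axis for some $c<\pi$ \citep[Section 9.2]{Boas}. Hence $p(z)\overline{p(\bar z)}\equiv|q(t)|^2$.

So $p$ has no zeros, and is therefore an exponential. Thus $p_j=p_0\upsilon^j$ with $|\upsilon|=1$ and $\upsilon\ne1$. Inverting the binomial averages gives $g_l=p_0\{(\upsilon-1+\gamma)/\gamma\}^l$. This is unbounded, a contradiction.

\textbf{Step 5.} Let $\Delta$ be the change in $U_t(X_{1:n})$ when one observation is resampled. Since $\E\zeta\to0$ for every $\epsilon$, we have $n\Pr(|\Delta|>\epsilon)\to0$ for every $\epsilon$. Also $|\Delta|\le2$, and $n\E|\Delta|^2\le C$ by \eqref{eq:damp}. Hence $n\E|\Delta|^3\to0$, and Jensen's inequality gives the lemma.
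\end{proof}

\subsection{Gaussian Representation}

Let $G$ be an isonormal process over the mean-zero subspace of $L^2(\mathsf P_0)$, with multiple integrals $I_j$. Following \citet{DM}, associate with a symmetric function $F$ of $m$ observations the variable
$$\Gamma F=\sum_j\frac{\sqrt{(m)_j}}{j!}\,I_j(F_j).$$
The map $\Gamma$ is an $L^2$ isometry that takes level $j$ to the $j$th Wiener chaos. On either side, let $M_b$ multiply level $j$ by $b_j$. Let $O_s$ be the Markov operator obtained from $b_j=s^j$, $s\in[0,1]$. On the Gaussian side we use hypercontractivity, $\|O_sg\|_{1+s^{-2}}\le\|g\|_2$ \citep[Chapter 5]{Janson}, and the Poincar\'e inequality, $\Var\,g(G)\le\E|\nabla g(G)|^2$.

The next lemma is a variant of the invariance principle of \citet{MOO}. Related versions that avoid hypercontractivity of the original variables appear in \citet{KLLM} and \citet{MZ}.

\begin{lemma}\label{lem:inv}
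Let $m\to\infty$. Let $F$ be symmetric, with values in a fixed Euclidean space, bounded in $L^2$, and such that $m\E|L_1F|^3\to0$. If $b$ is a fixed sequence with $b_j\to0$, then $\dBL\{\Law(M_bF),\Law(M_b\Gamma F)\}\to0$.
\end{lemma}

\begin{proof}
Put $s_0=2^{-1/2}$. Linear combinations of the sequences $(s^j)_j$, $0<s\le s_0$, are uniformly dense among null sequences, because a summable sequence orthogonal to all of them has a vanishing power series. We may therefore assume that $b$ is such a combination. Then $M_bF=O_{s_0}F'$, where $F'$ is a fixed combination of functions $O_sF$. As $O_s$ commutes with $L_1$ and contracts $L^3$, $F'$ also satisfies the hypotheses.

Take an orthonormal basis $(\phi_l)$ of the mean-zero functions, and expand $O_{s_0}F'$ as a multilinear series in the vectors $(\phi_l(X_i))_l$. Replace these vectors one at a time by independent standard Gaussian sequences $G_i$. The part of the series that involves the $i$th vector is a hybrid version $\Delta$ of $O_{s_0}L_iF'$. Its first two moments, given the other vectors, do not change at the $i$th replacement. So the expectation of a test function with three bounded derivatives changes by at most $C$ times the sum of $\E|\Delta|^3$ before and after.

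Condition on the variables $X_E$ not yet replaced, and let $O^E_{s_0}$ act on these alone. Gaussian hypercontractivity and Jensen's inequality give
$$\E|\Delta|^3\le\E\bigl[\{\E(|O_{s_0}^EL_iF'|^2\mid X_E)\}^{3/2}\bigr]\le\E|L_iF'|^3 .$$
The total error thus tends to zero. Finally, set $G=m^{-1/2}\sum_iG_i$. Level $j$ of the fully Gaussian series has the same norm as level $j$ of $O_{s_0}\Gamma F'$, and their correlation is $\{(m)_j/m^j\}^{1/2}\to1$. The factors $s_0^j$ control the high levels, so the two variables are asymptotically equal in $L^2$. Tightness allows us to pass from smooth test functions to $\dBL$.
\end{proof}

Let $\mathcal K$ be the set of positive definite functions $t\mapsto h_t$ on $\mathbb Q^d$ with $h_0=1$. Give $\mathbb Q^d$ positive summable weights. Then $\mathcal K$ is a compact convex subset of the weighted $\ell^2$ space, and $f=(f_t)_t$ takes values in $\mathcal K$. From now on $t$ is rational unless stated otherwise, and $Z$ is an independent copy of $G$.

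\begin{lemma}\label{lem:rep}
There are $r=r_n$ and measurable maps $h=h^{(n)}:\R^r\to\mathcal K$ with the following property. Identify $G$ with its first $r$ coordinates, and put $u_t(x)=\E h_t(x+\sigma Z)$. Then $\|u_t(G)-\Gamma U_t\|_2\to0$ for all $t$, and
\begin{equation}\label{eq:lim}
(u_t(G))_t\Rightarrow(e^{it^\top\xi}q(t))_t .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:inv} extends to $\mathcal K$-valued functions whose coordinates satisfy its hypotheses, by truncating the coordinates. By Lemma \ref{lem:stab} and Jensen's inequality, it applies to $\E\{U(X_{1:n})\mid X_{1:k}\}=M_\lambda f$.

Fix $s<1$ and take $b_j=(s/\gamma)^j$ for $j\le J$, and $b_j=0$ otherwise. As $n\to\infty$ and then $J\to\infty$, $M_bM_\lambda f$ approximates $O_sf$ in $L^2$. So the laws of $O_sf$ and $O_s\Gamma f$ merge. Since $O_sf\in\mathcal K$, the distance from $O_s\Gamma f$ to $\mathcal K$ tends to zero in probability, and in $L^2$ by hypercontractivity.

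Let $s=s_n\to1$ slowly enough to preserve this, and let $h$ be the nearest point to $O_{s_n}\Gamma f$ in $\mathcal K$. Since $\Gamma U=M_{\sqrt\lambda}\Gamma f$, \eqref{eq:damp} gives $\|O_{\sqrt\gamma}h-\Gamma U\|_2\to0$. This persists if $h$ is replaced by its conditional expectation given sufficiently many coordinates. Mehler's formula reads $O_{\sqrt\gamma}h(x)=\E h\{\sqrt\gamma(x+\sigma Z)\}$, and we absorb $\sqrt\gamma$ into $h$.

Lastly, apply Lemma \ref{lem:inv} to $U$ with $b_j=1$ for $j\le J$, and $b_j=0$ otherwise. Together with \eqref{eq:shape} and \eqref{eq:damp}, this gives \eqref{eq:lim}.
\end{proof}

\subsection{Local Linearity}

Each $u_t$ is entire. For real vectors $x$ and $y$,
\begin{equation}\label{eq:cm}
u_t(x+iy)=e^{|y|^2/(2\sigma^2)}\,\E\{h_t(x+\sigma Z)e^{iy^\top Z/\sigma}\},\qquad|u_t(x+iy)|\le e^{|y|^2/(2\sigma^2)}.
\end{equation}
By Cauchy's estimates, $|\nabla u_t|$ and $\|\nabla^2u_t\|_\op$ are bounded on $\R^r$, independently of $r$. Call $(t_1,\dots,t_l)$ a \emph{relation} if $\sum_jt_j=0$.

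\begin{lemma}\label{lem:lin}
There are maps $H=H_n:\R^r\to\R^{d\times r}$, with $|H^\top t|$ and $\|\nabla(H^\top t)\|_\op$ uniformly bounded for each $t$, and sets $\Omega_n$ with $\Pr(G\in\Omega_n)\to1$, such that, uniformly on $\Omega_n$,
\begin{equation}\label{eq:grad}
|\nabla u_t-iu_tH^\top t|\to0,\qquad\|\nabla(H^\top t)\|_\op\to0 .
\end{equation}
Moreover, if $x_n\in\Omega_n$, $y_n\in\R^r$ is bounded and $z\in\mathbb C$, then
\begin{equation}\label{eq:line}
u_t(x_n+zy_n)-u_t(x_n)\exp\{iz\,t^\top H(x_n)y_n\}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: relations hold on balls.} For a relation, put $\Psi=\prod_ju_{t_j}-\prod_jq(t_j)$. By \eqref{eq:lim}, $\Psi(G)\to0$ in $L^2$. Write the product as an expectation over $l$ independent copies of $Z$, and condition on their average. This gives $\Psi(x)=\E g(x+\tau Z)$, with $|g|\le2$ and $\tau=\sigma/\sqrt l$.

Let $w_j$ be the squared norm of the $j$th Hermite component of $g$ under $\N\{0,(1+\tau^2)I_r\}$. Then $\sum_jw_j\le4$ and $\E|\Psi(G)|^2=\sum_jw_j(1+\tau^2)^{-j}$, so each $w_j\to0$. Put $\Psi_1(x)=\E g(x+\tau Z/\sqrt2)$, so that $\Psi(x)=\E\Psi_1(x+\tau Z/\sqrt2)$. The Gaussian change of measure and Cauchy--Schwarz, as in the Harnack inequality of \citet{FYW}, give
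$$\E\sup_{|y|\le R}|\Psi(G+y)|^2\le e^{2R^2/\tau^2}\E|\Psi_1(G+\tau Z/\sqrt2)|^2=e^{2R^2/\tau^2}\sum_jw_j\Bigl(\frac{1+\tau^2/2}{1+\tau^2}\Bigr)^j\to0 .$$
There are countably many relations. We can therefore choose $\Omega_n$ so that $\sup_{|y|\le R}|\Psi(x_n+y)|\to0$ for every relation, every $R$ and every sequence $x_n\in\Omega_n$. Since $\Psi$ has a bounded Hessian, also $\nabla\Psi(x_n)\to0$.

\textbf{Step 2: restriction to lines.} By \eqref{eq:cm}, the functions $z\mapsto u_t(x_n+zy_n)$ form a normal family. Let $\phi$ be a limit. The relation $(t,-t)$ gives $\phi(z)\overline{\phi(\bar z)}=|q(t)|^2$ on the real line, and hence everywhere. If $q(t)=0$, then $\phi=0$. Otherwise $\phi$ has no zeros, has order at most two, and has constant modulus on the real line. By Hadamard's factorization theorem, $\phi(z)=\phi(0)e^{i(b_1z+b_2z^2)}$ with $b_1,b_2$ real. By \eqref{eq:cm}, $\phi$ is bounded on the line $\mathrm{Im}\,z=1$, so $b_2=0$.

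In both cases $\phi\phi''=(\phi')^2$. As $y_n$ was arbitrary,
\begin{equation}\label{eq:hess}
\|u_t\nabla^2u_t-\nabla u_t\nabla u_t^\top\|_\op(x_n)\to0 .
\end{equation}

\textbf{Step 3: construction of $H$.} If $q(t)\ne0$, put $v_t=\mathrm{Im}(\bar u_t\nabla u_t)/|q(t)|^2$. This field and its derivative are bounded. At $x_n$ we have $|u_t|\to|q(t)|$ and $\nabla|u_t|^2\to0$, so $\nabla u_t=iu_tv_t+o(1)$. By \eqref{eq:hess}, $\nabla^2u_t=-u_tv_tv_t^\top+o(1)$ in operator norm. Differentiating the definition of $v_t$ then gives $\|\nabla v_t(x_n)\|_\op\to0$.

Fix an integer $m_0$ such that $q(t)\ne0$ for $|t|\le1/m_0$, and let the $l$th row of $H$ be $m_0v_{e_l/m_0}^\top$. Given $t$, choose a multiple $m$ of $m_0$ with $mt\in\mathbb Z^d$. Consider the relation formed by $t$ and, for each $l$, $m|t_l|$ copies of $-\mathrm{sign}(t_l)e_l/m$. Since $\nabla\Psi(x_n)\to0$ for this relation,
$$\nabla u_t=iu_t\sum_lt_l\,m\,v_{e_l/m}+o(1).$$
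The case $t=e_l/m_0$ shows that $mv_{e_l/m}=m_0v_{e_l/m_0}+o(1)$. This proves \eqref{eq:grad}. It also identifies $b_1$ in Step 2, which proves \eqref{eq:line}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:conv} and Proposition \ref{prop:sharp}}\label{app:thm1}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\textbf{Step 1: the center.} The argument follows the idea of second-order Poincar\'e inequalities \citep{Chatterjee}. For $s\in[0,1]$, let $G_s=sG+\sqrt{1-s^2}Z$ and $\Sigma_n(s)=\E\{H(G)H(G_s)^\top\}$. Since $O_s$ is a positive semidefinite contraction, $0\le\Sigma_n(s)\le\Sigma_n(1)$. By \eqref{eq:grad} and the Poincar\'e inequality, $H(G)H(G_s)^\top-\Sigma_n(s)\to0$ in $L^2$.

Put $C_n(s)=\E\{u_t(G)u_{t'}(G_s)\}$. Gaussian integration by parts and \eqref{eq:grad} give
$$C_n'(s)=\E\{\nabla u_t(G)^\top\nabla u_{t'}(G_s)\}=-t^\top\Sigma_n(s)t'\,C_n(s)+o(1),$$
with a bounded remainder. Pass to a subsequence along which $\int_0^1\Sigma_n(s)\,ds\to S$ and $\Sigma_n(1)\to\Sigma$, so that $0\le S\le\Sigma$. Then $C_n(1)=C_n(0)e^{-t^\top St'}+o(1)$.

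By \eqref{eq:lim} and continuity, the characteristic function $\varphi$ of $\xi$ satisfies $\varphi(t+t')=\varphi(t)\varphi(t')e^{-t^\top St'}$ for all small real $t,t'$. Thus $\varphi(t)=e^{ib^\top t-t^\top St/2}$ near zero for some $b\in\R^d$. This determines the moments of $\xi$, so $\xi\sim\N(b,S)$. The coordinates of $\mu_n$ have median zero, so $b=0$.

\textbf{Step 2: the convolution.} The point $(q(t))_t$ lies in the support of the limit in \eqref{eq:lim}, and $H(G)H(G)^\top\to\Sigma$ in probability. So we can choose $x_n\in\Omega_n$ with $u_t(x_n)\to q(t)$ for all $t$ and $H(x_n)H(x_n)^\top\to\Sigma$. Apply \eqref{eq:line} with $y_n=H(x_n)^\top t$ and $z=-i\sigma^2$. By \eqref{eq:cm},
$$\E\bigl\{h_t(x_n+\sigma Z)\,e^{-i\sigma t^\top H(x_n)Z}\bigr\}\to q(t)\,e^{\sigma^2t^\top\Sigma t/2}.$$
The left side is positive definite in $t\in\mathbb Q^d$, and the right side is continuous on $\R^d$. By Bochner's theorem the right side is a characteristic function. Hence $\N(0,\sigma^2\Sigma)$ is a convolution factor of $Q$, and so is $\N(0,\sigma^2S)$.
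\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take $\mathsf P_0=\N(0,I_d)$. For (i), let the kernel return $S^{1/2}$ times the mean of the distinct values in the bag, plus $n^{-1/2}$ times a draw from $Q'$. Given $D_n$, the distinct values are a simple random sample. The central limit theorem for such samples gives the claim, with $a_n=\sqrt n$ and $\hat\vartheta_n=S^{1/2}\bar X_n$.

For (ii), we have $\sigma^2\le1$ and $Q_1:=Q(\cdot-v)\ge(1-\gamma)Q$ for some $v\ne0$. For $l\ge0$ define
$$\nu_l=Q_1+(-\sigma^2)^l(Q-Q_1).$$
For even $l$ this is a mixture. For odd $l$ it is non-negative, because $\gamma\sigma^{2l}\le1-\gamma$. Fix a region of probability $1/n$. Let the kernel be $\nu_l$ when the bag has $l$ distinct values in this region.

The number $J$ of observations in the region is asymptotically Poisson with mean one. Given $J$, the count $l$ is asymptotically binomial with parameters $J$ and $\gamma$. As in the estimator of \citet{GT}, the binomial expectation of $(-\sigma^2)^l$ is the indicator of $\{J=0\}$. Thus the bMGP approaches $Q$ when $J=0$, and $Q_1$ otherwise. Assumption \ref{a:shape} holds with $a_n=1$ and a center equal to $0$ or $v$ accordingly.
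\end{proof}

For the example mentioned in Section \ref{sec:disc}, take $\gamma\ge1/2$, let $Q$ be the law of minus a standard exponential variable, and let $v=\log2$. The posterior median approaches $-\log2$ when $J=0$ and $0$ otherwise, so its sampling median tends to $0$. When $J=0$, the upper endpoint of the equal-tailed interval tends to $\log(1-\alpha/2)<0$.

\subsection{Proofs of Corollaries \ref{cor:cov} and \ref{cor:banach}}

\begin{proof}[Proof of Corollary \ref{cor:cov}]
Work along a subsequence with $\mu_n\Rightarrow\xi\sim\N(0,S)$.

(i) Let $F$ be the distribution function of $Q$, so that $F(0)=1/2$. The coverage tends to $\Pr\{\alpha/2\le F(-\xi)\le1-\alpha/2\}$, which is one if $S=0$. If $S>0$, then $F$ is a mixture of translates of $\Phi\{\cdot/(\sigma\sqrt S)\}$. Since $\Phi'\circ\Phi^{-1}$ is concave, Jensen's inequality shows that $\Phi^{-1}\circ F$ is Lipschitz with constant $1/(\sigma\sqrt S)$. So $|\Phi^{-1}\{F(-\xi)\}|\le|\xi|/(\sigma\sqrt S)$, which gives the bound.

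(ii) Let $\rho>0$ be the lower $(1-\alpha)$ quantile of the norm under $Q$. The rescaled radius of the credible ball is at least $\rho-o_p(1)$. The asymptotic coverage is therefore at least $\Pr(\|\xi\|<\rho)=\Pr(\|\xi\|\le\rho)$. Translating a symmetric convex set cannot increase its measure under a centered Gaussian law \citep{Anderson}. Hence Theorem \ref{thm:conv} gives $\Pr(\sigma\|\xi\|\le\rho)\ge1-\alpha$, which settles the case $\sigma\ge1$.

Let $\sigma\le1$. Write $\xi=S^{1/2}R\Theta$, where $\Theta$ is uniform on the sphere and $R$ is independent with the $\chi_d$ distribution function $F_d$. For $\eta=\rho/(\sigma\|S^{1/2}\Theta\|)$ we have $\E F_d(\eta)\ge1-\alpha$ and $\Pr(\|\xi\|\le\rho)=\E F_d(\sigma\eta)$. The map $F_d(\eta)\mapsto F_d(\sigma\eta)$ has derivative $\sigma^de^{(1-\sigma^2)\eta^2/2}$, so it is increasing and convex. Jensen's inequality gives the bound.

Both bounds are attained in Proposition \ref{prop:sharp}(i) with $S=I_d$ and $Q'=\delta_0$.
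\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:banach}]
By Lemma \ref{lem:tight}, $\mu_n-c_n$ is tight. By Theorem \ref{thm:conv}, applied to finitely many linear functionals at a time, its limit laws are Gaussian. Let $a_n\vartheta_n^\star$ minimize $c\mapsto\dBL\{\Law(\mu_n-c),\Law(c-\mu_n)\}$ to within $1/n$. Along a subsequence on which $\mu_n-c_n$ has a limit with mean $b$, the minimum tends to zero. Applying a norming functional of $a_n\vartheta_n^\star-c_n-b$ shows that this vector tends to zero. So the limit $\xi$ of $\mu_n-a_n\vartheta_n^\star$ is centered.

Let $\rho$ be as in the previous proof, and write the norm as $\sup_j|\ell_j|$ for a sequence of linear functionals. Anderson's inequality and $\sigma\ge1$ give $\Pr\{\max_{j\le J}|\ell_j(\xi)|\le\rho\}\ge1-\alpha$ for every $J$. Hence $\Pr(\|\xi\|\le\rho)\ge1-\alpha$. The distribution function of $\|\xi\|$ is positive and log-concave on $(0,\infty)$, so it is continuous at $\rho$, and we conclude as before.
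\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

\begin{proof}
Work along a subsequence as above, with $\mu_n\Rightarrow\N(0,S)$, and rescale and shift all draws in the same way as $\theta$. Up to a uniform $o(1)$, the conditional characteristic functions of a draw $\theta_+$ and of a difference $\theta_+-\theta_-$ are
$$V_t=\binom{2n}n^{-1}\sum_{|A|=n}U_t(X_A),\qquad R_t=\binom{2n}n^{-1}\sum_{|A|=n}U_t(X_A)\overline{U_t(X_{A^c})}.$$

\textbf{Step 1: Gaussian versions.} Let $G_\pm=(G\pm Z)/\sqrt2$, and put
$$\tilde u_t(G)=\E\{u_t(G_+)\mid G\},\qquad w_t(G)=\E\{u_t(G_+)\overline{u_t(G_-)}\mid G\}.$$
The operator taking $\Gamma U_t$ to $\Gamma V_t$ multiplies level $j$ by $\{(n)_j/(2n)_j\}^{1/2}\to2^{-j/2}$, so $\|\Gamma V_t-\tilde u_t(G)\|_2\to0$. Also $\|L_1V_t\|_3\le\|L_1U_t\|_3$. By Lemmas \ref{lem:stab} and \ref{lem:inv}, as in the proof of \eqref{eq:lim}, the laws of $(V_t)_t$ and $(\tilde u_t(G))_t$ merge.

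Write $\Gamma U_t=\sum_aI_a(\kappa_a)$. Two disjoint sets of sizes $a$ and $b$ fall in $A$ and $A^c$, respectively, with probability $(n)_a(n)_b/(2n)_{a+b}$. It follows that level $j$ of $\Gamma R_t$ is
$$\sum_{a+b=j}\Bigl\{\frac{(n)_a(n)_b}{(2n)_j}\Bigr\}^{1/2}I_j(\kappa_a\otimes\bar\kappa_b).$$
As $G_+$ and $G_-$ are independent, level $j$ of $w_t(G)$ is the same expression, with the coefficient replaced by its limit $2^{-j/2}$ and with the kernels of $u_t(G)$. By Lemma \ref{lem:rep}, each fixed level of $\Gamma R_t-w_t(G)$ tends to zero in $L^2$.

\textbf{Step 2: concentration.} Let $\tilde H(G)=\E\{H(G_+)\mid G\}=\E\{H(G_-)\mid G\}$. For any $G$-measurable real unit vector $y$, the Poincar\'e inequality in $Z$ gives
$$\E\bigl[\{t^\top(H(G_\pm)-\tilde H(G))y\}^2\mid G\bigr]\le\E\bigl\{\|\nabla(H^\top t)(G_\pm)\|_\op^2\mid G\bigr\}.$$
The right side does not involve $y$, and tends to zero in $L^1$. When differentiating $\tilde u_t$ and $w_t$ under the expectation, we may therefore replace $\nabla u_t(G_\pm)$ by $iu_t(G_\pm)\tilde H(G)^\top t$, by \eqref{eq:grad}. This gives, in $L^2$,
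$$\nabla\tilde u_t=i2^{-1/2}\tilde u_t\tilde H^\top t+o(1),\qquad\nabla w_t=o(1),$$
since the two terms of $\nabla w_t$ cancel. By the Poincar\'e inequality, $w_t(G)$ has vanishing variance, and so does $\prod_j\tilde u_{t_j}(G)$ for every relation.

Hence $\prod_jV_{t_j}$ has vanishing variance, and each level $j\ge1$ of $R_t$ tends to zero. Now $R_t$ is a U-statistic of order $2k$ in $2n$ observations with a kernel bounded by one, so its high levels obey the bound in \eqref{eq:damp}. Thus $\Var R_t\to0$. The two halves are independent, so $\E R_t=|\E U_t|^2$, and
\begin{equation}\label{eq:R}
R_t\to|q(t)|^2e^{-t^\top St}\quad\text{in probability}.
\end{equation}

\textbf{Step 3: the shape of $\Pi^{\mathrm s}$.} The unconditional law of $\theta_+$ is tight. Along a subsequence, its conditional law therefore converges in distribution to a random probability measure $\mathsf M$. By Step 2, for each relation the corresponding product of values of the characteristic function of $\mathsf M$ is almost surely constant.

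Consider two realizations of $\mathsf M$ at which all these constants are attained. Near zero, the ratio of their characteristic functions is continuous, multiplicative and of modulus one, so it equals $e^{it^\top v}$ for some $v$. The relations $(t,-t/m,\dots,-t/m)$, with $m$ large, show that the two functions differ by this factor at every $t$. So $\mathsf M$ is a random translate of a fixed law $Q^\circ$, and $\Pi^{\mathrm s}$ satisfies Assumption \ref{a:shape} with shape $Q^\circ$.

Its bags satisfy Assumption \ref{a:bag} with fraction $\gamma/2<1/2$, so Theorem \ref{thm:conv} applies. After passing to a further subsequence and translating $Q^\circ$, the center $\mu_n^\circ$ of $\Pi^{\mathrm s}$ converges to some $\N(0,S^\circ)$. Let $q^\circ$ be the characteristic function of $Q^\circ$. Since $\E V_t=\E U_t$,
\begin{equation}\label{eq:marg}
q^\circ(t)e^{-t^\top S^\circ t/2}=q(t)e^{-t^\top St/2}\qquad(t\in\R^d).
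\end{equation}
Let $\pi(t)$ be the squared modulus of either side. For real $t$,
$$\Var U_t\to\pi(t)(e^{t^\top St}-1),\qquad\Var V_t\to\pi(t)(e^{t^\top S^\circ t}-1).$$
We have $\Var V_t=\sum_{j\ge1}\{(n)_j/(2n)_j\}\|U_t^{=j}\|_2^2\le\Var U_t/2$. Letting $t\to0$ gives $S^\circ\le S/2$. By \eqref{eq:damp}, $\Var V_t\to0$ would imply $\Var U_t\to0$. Since $S$ is nonsingular, so is $S^\circ$.

By \eqref{eq:marg}, $Q^\circ=Q*\N(0,S-S^\circ)$. It has a positive density, and thus a unique coordinatewise median $m^\circ$. The rescaled and shifted $\vartheta_n^\circ$ converges to $m^\circ$. If $Q$ is symmetric, then $m^\circ=0$, which corresponds to $\vartheta_n^\star$.

\textbf{Step 4: the estimators.} Given the data, the $B$ splits are i.i.d., and $B\to\infty$. So the empirical law of the draws, centered at $\mu_n^\circ$, converges weakly in probability to $Q^\circ$. Hence $a_n(\hat m-\vartheta_n^\circ)=\mu_n^\circ+o_p(1)$.

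By \eqref{eq:R}, \eqref{eq:marg} and tightness, the empirical law of the differences converges weakly in probability to the law with characteristic function $|q^\circ(t)|^2e^{-t^\top S^\circ t}$. For $c\ne0$ we therefore have, locally uniformly in real $t$ and in probability,
$$|\chi_1(a_nt)|^2\to|q^\circ(tc)|^2,\qquad\chi_2(a_nt)\to|q^\circ(tc)|^2e^{-t^2c^\top S^\circ c}.$$
The second limit equals one at zero and vanishes at infinity. So, with probability tending to one, $\hat t/a_n$ lies in a fixed compact subset of $(0,\infty)$ and $\chi_2(\hat t)=1/2$. It follows that $a_n^2\hat s^2(c)\to c^\top S^\circ c$, and so $a_n^2\hat S\to S^\circ$ in probability. Slutsky's theorem completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reg}}

\begin{proof}
Consider the bMGP for $n$ observations, and take independent bags $A_1,\dots,A_l$ of size $k=\lfloor\gamma n\rfloor$. Let $P_a$ be the orthogonal projection in $\R^n$ onto the vectors supported on $A_a$ and orthogonal to the columns of the design matrix $V$. Its rank is $k-p+1$. Put $e_i=\omega(V_i)\varepsilon_i$ and $\Omega=\mathrm{diag}\{\omega(V_i)^2\}$. The MGP of this engine is the Bayesian posterior, so a draw from bag $a$ is
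$$\beta_1+\frac{W^\top P_ae}{W^\top P_aW}+\frac{\zeta_a}{(W^\top P_aW)^{1/2}},$$
with independent standard normal $\zeta_a$. Here $W^\top P_aW/n\to\gamma-\kappa$ in probability. Given $V$, $e$ and the bags, the variables $W^\top P_ae$ are centered and jointly Gaussian, with covariances
$$e^\top P_aP_be=\mathrm{tr}(\Omega P_aP_b)+O_p(\sqrt n).$$

Changing one row of $V$, or swapping one index of a bag, changes $\Omega$, $P_a$ and $P_b$ by matrices of bounded rank and norm. It thus changes the trace by $O(1)$. By the Efron--Stein inequality, the trace has variance $O(n)$ given the bags. Its conditional mean is a Lipschitz function of $|A_a\cap A_b|$, which also has variance $O(n)$. So the trace is within $o_p(n)$ of its mean. For $a\ne b$, with $\bar P=\E(P_a\mid V)$, this mean is
$$\E\,\mathrm{tr}(\Omega\bar P^2)\ge\underline\omega^2(k-p+1)^2/n .$$

Along a subsequence, therefore, the $l$ draws, centered at $\beta_1$ and multiplied by $\sqrt n$, converge to equicorrelated centered Gaussians. Their covariance is some $S\ge\underline\omega^2$, and their variance is $S+\tau^2$ with $\tau^2>0$. Neither value depends on $l$. These joint laws are the moments of the rescaled bMGP as a random measure, so it converges in distribution to $\N(\xi,\tau^2)$ with $\xi\sim\N(0,S)$.

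Take the posterior median as center. Along the subsequence, Assumptions \ref{a:bag}--\ref{a:tail} hold with $Q=\N(0,\tau^2)$ and $\vartheta_n^\star=\beta_1+o(n^{-1/2})$. Every subsequence has a further subsequence of this kind, so Theorem \ref{thm:exact} gives the result.
\end{proof}

\end{document}
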